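\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newenvironment{claim}[1]{\par\medskip\noindent{\bf #1}\par\nobreak\itshape}{\par\medskip}
\newcommand{\demo}[1]{\par\medskip\noindent{\bf #1}\ \ }
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathbb I}
\newcommand{\ex}{\mathfrak e}
\newcommand{\irr}{\mathfrak i}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Extravagance and irrationality by first passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aaronson and Nakada proved that a non-negative, continued fraction mixing
process has ``extravagance'' $0$ or $\infty$ according as its mean is finite
or infinite. We give a short proof based on Markov's inequality, dominated
convergence and the disjointness of first passage events. It applies to every
ergodic, ``weak Renyi'' process.

The Diophantine--Liouville dichotomy follows for all ergodic, weak Renyi
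measures for the Gauss map. We also shorten the construction of processes with
prescribed extravagance.
\end{abstract}
\maketitle
\tableofcontents

\section*{\S1 Introduction}

\subsection*{Stationary processes}
We use the terminology of \cite{AN}. A {\it stationary process}
$(\Omega,\mu,\tau,\Phi)$ consists here of a probability preserving
transformation $(\Omega,\mu,\tau)$ and a measurable function
$\Phi:\Omega\to[0,\infty)$. Write
$$\Phi_n:=\sum_{k=0}^{n-1}\Phi\circ\tau^k,\qquad
\F_i^j:=\sigma(\Phi\circ\tau^k:\ i\le k\le j).$$
Call the process {\it ergodic} if the $\tau$-invariant sets in $\F_0^\infty$
have measure $0$ or $1$.

\subsection*{The weak Renyi property and continued fraction mixing}
The process is

\smallskip\noindent$\bullet$ {\it weak Renyi} if there is a constant $M\ge1$
such that, for all $n\ge0$,
\begin{equation}\tag{$\underline{\mathfrak R}$}\label{wR}
\mu(A\cap B)\le M\mu(A)\mu(B)\qquad(A\in\F_0^n,\ B\in\F_{n+1}^\infty);
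\end{equation}

\noindent$\bullet$ {\it continued fraction} (c.f.) {\it mixing} if there are
finite constants $\vartheta(N)\downarrow0$ such that, for all $n\ge0$,
$N\ge1$, $A\in\F_0^n$ and $B\in\F_{n+N}^\infty$,
\begin{equation}\tag{{\tt CF}}\label{CF}
|\mu(A\cap B)-\mu(A)\mu(B)|\le\vartheta(N)\mu(A)\mu(B).
\end{equation}
By stationarity, it is equivalent to require these for $n\ge1$, as in
\cite{AN}.

A c.f.\ mixing process is weak Renyi, with $M=1+\vartheta(1)$. It is also
ergodic: an invariant $B\in\F_0^\infty$ lies in every $\F_k^\infty$, so by
\eqref{CF} it is independent of every $\F_0^n$, and hence of itself.

\subsection*{Extravagance}
The {\it extravagance} of the process is
$$\ex(\Phi,\tau):=\varlimsup_{n\to\infty}\frac{\Phi\circ\tau^n}{\Phi_n},$$
taken to be $0$ at points where all the $\Phi_n$ vanish.

The main theorem of Aaronson and Nakada \cite[Theorem 2.2]{AN} concerns a
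c.f.\ mixing fibered system $(\Omega,\mu,\tau,\alpha)$ and an
$\alpha$-measurable $\Phi:\Omega\to\mathbb N$. It says that
$\ex(\Phi,\tau)$ is a.s.\ $0$ when $\Phi$ is integrable and a.s.\ $\infty$
when it is not. Such a $\Phi$ inherits \eqref{CF} from the partition $\alpha$,
so it defines an ergodic, weak Renyi process.

We prove the dichotomy for all ergodic, weak Renyi processes (Theorem 2.1).
The whole proof is in \S2. In \S3, which is not needed for it, we give a short
proof of \cite[Theorem 3.2]{AN}: ergodicity alone allows every finite value of
the extravagance.

\subsection*{Irrationality}
Let $\I:=[0,1]\setminus\mathbb Q$, let $a(x):=\lfloor 1/x\rfloor$, and let
$G(x):=1/x-a(x)$ be the Gauss map. The {\it irrationality exponent} of
$x\in\I$ is
$$\irr(x):=\inf\Big\{s>0:\ \inf_{p\in\mathbb Z,\,q\in\mathbb N}
q^s\,|x-\tfrac pq|>0\Big\}\in[2,\infty].$$
The number $x$ is {\it Diophantine} when $\irr(x)=2$ and {\it Liouville} when
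$\irr(x)=\infty$.

Corollary 4.2 says that if $(\I,\mu,G,a)$ is ergodic and weak Renyi, then
$\mu$-a.e.\ point is Diophantine or $\mu$-a.e.\ point is Liouville, according
as $\E_\mu(\log a)$ is finite or not. The c.f.\ mixing case is
\cite[Corollary 4.5(i)]{AN}. The integrable case, and an invariant measure
carried by the Liouville numbers, appear earlier in \cite{FSU}.

\subsection*{Earlier proofs}
For independent processes the dichotomy goes back to Kesten (see \cite{Ke} and
the attribution in \cite[\S3]{ATZ}); see also Raugi \cite{Ra}. The function
$h(t)=t/\E(\Phi\wedge t)$ used below is that of Erickson's test \cite{Er}.

We know of two proofs for dependent processes. The one closest to ours is that
of Aaronson, Thaler and Zweim\"uller \cite[Theorem 4]{ATZ}. Their theorem
compares two observables, and assumes in addition to \eqref{CF} the lower bound
matching \eqref{wR}. The plan of comparing both $\Phi_n$ and
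$\Phi\circ\tau^n$ with thresholds obtained by inverting $h$ is found there.
The other proof is that of \cite{AN}. Each has three ingredients, which we
treat as follows.

\smallskip\noindent$\bullet$ {\it The size of $\Phi_n$.} Both proofs build the
infinite measure Kakutani skyscraper of height $\Phi$, and quote the
Darling--Kac property of its base and an estimate of its return sequence. We
use Markov's inequality for a truncated sum, which needs no mixing.

\smallskip\noindent$\bullet$ {\it The divergence $\E(h(\Phi))=\infty$.} This
is a fact of Abel--Dini type. It is stated without proof in \cite{ATZ}. In
\cite[Lemma 2.3]{AN} it is derived from Feller's strong law and a second
skyscraper. We get it from dominated convergence.

\smallskip\noindent$\bullet$ {\it Producing large ratios.} Both proofs
estimate pair correlations and apply the Erd\H os--R\'enyi form of the
Borel--Cantelli lemma. We look only at the first time the ratio passes a high
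level, as in the classical maximal inequalities of L\'evy and Ottaviani. The
events are then disjoint, so their measures sum to at most $1$.

\section*{\S2 Extravagance of weak Renyi processes}

\begin{claim}{2.1 Theorem}
Let $(\Omega,\mu,\tau,\Phi)$ be an ergodic, weak Renyi stationary process, for
instance a c.f.\ mixing one. Then, almost surely,
$$\ex(\Phi,\tau)=\begin{cases}0&\text{if }\ \E(\Phi)<\infty,\\
\infty&\text{if }\ \E(\Phi)=\infty.\end{cases}$$
\end{claim}

The proof uses thresholds which the sums are unlikely to approach, but which
single terms exceed with non-summable probabilities. These exist without any
assumption on the dependence.

\begin{claim}{2.2 Lemma}
Let $(\Omega,\mu,\tau,\Phi)$ be a stationary process with $\Phi\ge1$ and
$\E(\Phi)=\infty$. Given $K\ge1$ and $0<\e<1$, there are numbers $b_n$
$(n\ge1)$ with
$$\text{\rm(i)}\ \ \mu([K\Phi_n>b_n])\le\e\ \ \forall\ n\ge1;\qquad
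\text{\rm(ii)}\ \ \sum_{n\ge1}\mu([\Phi>b_n])=\infty.$$
\end{claim}

\demo{Proof} For $t\ge1$ put
$$L(t):=\E(\Phi\wedge t),\qquad
h(t):=\frac t{L(t)}=\frac1{\E(\frac\Phi t\wedge1)}.$$
Then $L(t)\uparrow\infty$, and the last expression shows that $h$ is
continuous and non-decreasing, with $h(1)=1$ and $h(t)\to\infty$. Choose $b_n$
with $h(b_n)=Kn/\e$.

(i) If $K\Phi_n>b_n$, then
$\sum_{k<n}(\Phi\circ\tau^k\wedge b_n)\ge\Phi_n\wedge b_n\ge b_n/K$. By
Markov's inequality this has probability at most $KnL(b_n)/b_n=\e$.

(ii) The functions $(\Phi\wedge t)/L(t)$ have integral $1$ and tend to $0$
pointwise as $t\to\infty$. By dominated convergence, they have no integrable
majorant. But since $L$ and $h$ are non-decreasing,
$$\frac{\Phi\wedge t}{L(t)}\le h(\Phi\wedge t)\le h(\Phi).$$
Hence $\E(h(\Phi))=\infty$, and
$$\sum_{n\ge1}\mu([\Phi>b_n])\ge\sum_{n\ge1}\mu([h(\Phi)>Kn/\e])=\infty.
\qquad\square$$

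\demo{Proof of Theorem 2.1} The case $\E(\Phi)=0$ is trivial. If
$0<\E(\Phi)<\infty$, then $\Phi_{n+1}/\Phi_n\to1$ a.s.\ by the ergodic
theorem, that is, $\ex(\Phi,\tau)=0$.

Let $\E(\Phi)=\infty$. Since $\ex(\Phi+1,\tau)\le\ex(\Phi,\tau)$, we may
assume $\Phi\ge1$. The ratios $R_n:=\Phi\circ\tau^n/\Phi_n$ satisfy
$R_n\circ\tau\ge R_{n+1}$, so by ergodicity $\varlimsup R_n$ is a.s.\
constant.

Suppose that the constant is finite. Then $\sup_nR_n<\infty$ a.s., and there is
$K\ge1$ with
$$\mu([\sup_{n\ge1}R_n>K])\le\e:=\frac1{4M}.$$
Take $(b_n)$ from Lemma 2.2 and set
$$A_n:=[K\Phi_n>b_n]\cup\bigcup_{1\le k<n}[R_k>K],\qquad
B_n:=[\Phi\circ\tau^n>b_n].$$
We have $A_n\in\F_0^{n-1}$, $B_n\in\F_n^\infty$ and $\mu(A_n)\le2\e$, so
\eqref{wR} gives
$$\mu(B_n\setminus A_n)\ge(1-2M\e)\mu(B_n)=\tfrac12\mu([\Phi>b_n]).$$
On $B_n\setminus A_n$, the first index $k$ with $R_k>K$ is $k=n$. These sets
are therefore disjoint, whence
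$$\sum_{n\ge1}\mu([\Phi>b_n])\le2,$$
contradicting Lemma 2.2(ii). \ $\square$

\demo{2.3 Remark} The theorem persists if \eqref{wR} is assumed only for
$B\in\F_{n+1+N}^\infty$, where $N$ is fixed. To see this, apply Lemma 2.2 with
$K':=(1+K)^{N+1}$, replace $K\Phi_n$ by $K'\Phi_n$ in $A_n$, and take
$B_n:=[\Phi\circ\tau^{n+N}>b_n]$. On $B_n\setminus A_n$,
$$\prod_{k=n}^{n+N}(1+R_k)=\frac{\Phi_{n+N+1}}{\Phi_n}>K',$$
so the first $k$ with $R_k>K$ lies in $[n,n+N]$. No point belongs to more than
$N+1$ of these sets, and the contradiction becomes
$\sum_n\mu([\Phi>b_n])\le2(N+1)$. In particular, finitely many of the
$\vartheta(N)$ in \eqref{CF} may be infinite.

\section*{\S3 Prescribed extravagance}

The weak Renyi property cannot be dropped from Theorem 2.1.

\begin{claim}{3.1 Theorem \ {\rm(\cite[Theorem 3.2]{AN})}}
Let $T$ be an ergodic, measure preserving transformation of a non-atomic
probability space $(X,m)$, and let $0\le r<\infty$. Then some measurable
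$g:X\to[1,\infty)$ has $\ex(g,T)=r$ a.s.
\end{claim}

For an ergodic transformation of a standard space, non-atomicity is the same
as aperiodicity. As in \cite{AN}, the function will climb to its large values
geometrically, at rate $1+r$. We arrange this by an exponentially weighted
sum, like the tempering kernels of Pesin theory. This replaces the odometer
factor and the induced isomorphism used in \cite{AN}.

\begin{claim}{3.2 Lemma}
Suppose that $f\ge1$, $\E(\log f)<\infty$ and $\ex(f,T)=\infty$ a.s. For
$r>0$, the function
$$g:=\sum_{k\ge0}(1+r)^{-k}f\circ T^k$$
is a.s.\ finite, and $\ex(g,T)=r$ a.s.
\end{claim}

\demo{Proof} The series converges a.s.\ because $\log f\circ T^k=o(k)$ a.s.,
by the ergodic theorem. Summing the identity $g\circ T-g=rg-(1+r)f$ along the
orbit gives
$$\frac{g\circ T^n}{g_n}=r+\frac g{g_n}-(1+r)\frac{f_n}{g_n}.$$
Here $g/g_n\to0$, since $g_n\ge n$. Also
$g_n\ge g\circ T^{n-1}\ge f\circ T^n/(1+r)$, so $\ex(f,T)=\infty$ implies
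$\varliminf f_n/g_n=0$. \ $\square$

\demo{Proof of Theorem 3.1} For $r=0$ take $g\equiv1$. For $r>0$ it is enough
to find $f$ as in Lemma 3.2. We use the usual Kakutani--Rokhlin construction.

For $j\ge1$ choose $C_j$ with $0<m(C_j)\le2^{-j}$. The hitting time
$\rho_j(x):=\min\{n\ge0:\ T^nx\in C_j\}$ is a.s.\ finite. Let
$E_j:=[\rho_j\in2^j\mathbb Z]$. Since $\rho_j\circ T=\rho_j-1$ off $C_j$,

\smallskip\noindent$\bullet$ a.e.\ orbit visits $E_j$ at some time
$0\le n<2^j$;

\smallskip\noindent$\bullet$ $m([\rho_j=k])$ is non-increasing in $k$, whence
$m(E_j)\le m(C_j)+2^{-j}\le2^{1-j}$.

\smallskip
Define $f$ by $\log_2f:=\sup_{j\ge1}j^21_{E_j}$. Then $f\ge1$ and
$\E(\log_2f)\le\sum_jj^22^{1-j}<\infty$.

For a typical $x$ and any $j$ with $2^{j^2}>f(x)$, let $n$ be the first time
at which $f(T^nx)\ge2^{j^2}$. Then $1\le n<2^j$ and the earlier terms are at
most $2^{(j-1)^2}$, so
$$\frac{f(T^nx)}{f_n(x)}\ge\frac{2^{j^2}}{2^j\,2^{(j-1)^2}}=2^{j-1}.$$
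The ratios are thus unbounded, and $\ex(f,T)=\infty$ a.s. \ $\square$

\section*{\S4 Irrationality}

\subsection*{Convergents}
For $x\in\I$, let $a_n:=a(G^{n-1}x)$ be the partial quotients and $p_n/q_n$
the convergents. We use these classical facts (see \cite{Kh}):

\smallskip\noindent$\bullet$ $q_{-1}=0$, $q_0=1$ and
$q_{n+1}=a_{n+1}q_n+q_{n-1}$;

\smallskip\noindent$\bullet$
$\frac13\le a_{n+1}q_n^2\,|x-\frac{p_n}{q_n}|\le1$;

\smallskip\noindent$\bullet$ a reduced fraction with
$|x-\frac pq|<\frac1{2q^2}$ is a convergent (Legendre).

\smallskip
The first gives, by induction,
\begin{equation}\label{q}
q_n\ge2^{(n-1)/2},\qquad a_1\cdots a_n\le q_n\le2^na_1\cdots a_n.
\end{equation}
By the other two, for $s\ge2$ we have $\inf_{p,q}q^s|x-\frac pq|>0$ exactly
when $a_{n+1}=O(q_n^{s-2})$. This yields the well known formula
\begin{equation}\label{i}
\irr(x)=2+\varlimsup_{n\to\infty}\frac{\log a_{n+1}}{\log q_n}.
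\end{equation}

\begin{claim}{4.1 Lemma \ {\rm(cf.\ Bugeaud's Lemma in \cite[\S4]{AN})}}
If $\mu$ is an ergodic, $G$-invariant probability on $\I$, then
$\irr=2+\ex(\log a,G)$ $\mu$-a.s.
\end{claim}

\demo{Proof} Let $\Phi:=\log a$. If $\E_\mu(\Phi)<\infty$, the ergodic theorem
gives $\ex(\Phi,G)=0$ and $\log a_{n+1}=o(n)$ a.s., so $\irr=2$ by \eqref{q}
and \eqref{i}. If $\E_\mu(\Phi)=\infty$, it gives $\Phi_n/n\to\infty$ a.s.
Then $\log q_n\sim\Phi_n$ by \eqref{q}, and \eqref{i} is the assertion.
\ $\square$

\begin{claim}{4.2 Corollary}
\noindent{\rm(i)} Let $(\I,\mu,G,a)$ be an ergodic, weak Renyi stationary
process, for instance a c.f.\ mixing one. Then $\mu$ is carried by the
Diophantine numbers when $\E_\mu(\log a)<\infty$, and by the Liouville numbers
otherwise.

\smallskip\noindent{\rm(ii) (\cite[Corollary 4.5(ii)]{AN})} Every
$s\in[2,\infty)$ is the almost sure value of $\irr$ under some ergodic,
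$G$-invariant probability.
\end{claim}

\demo{Proof} (i) Apply Theorem 2.1 to $\log a$, and then Lemma 4.1.

(ii) For $s=2$ take the point mass at $\frac{\sqrt5-1}2$. For $s>2$, let
$(X,m,T)$ be an irrational rotation, and take $g$ from Theorem 3.1 with
$r=s-2$. As $r>0$, $g$ is not integrable, so $g_n/n\to\infty$ a.s. The integer
valued function $c:=\lceil e^g\rceil$ satisfies $0\le\log c-g\le1$, and hence
$\ex(\log c,T)=r$ a.s.

Let $\pi(x)\in\I$ have partial quotients $c(x),c(Tx),\dots$. Then
$G\circ\pi=\pi\circ T$, so $m\circ\pi^{-1}$ is $G$-invariant and ergodic. By
Lemma 4.1, $\irr=2+r=s$ a.s.\ for this measure. \ $\square$

\end{document}
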